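\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{Robin eigenvalue ratios on convex domains:\\
prescribed critical points and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
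\maketitle

\begin{abstract}
Dai and Sun asked whether the ratio of the first two Robin eigenvalues
of a convex domain decreases with the positive boundary parameter.
We show that the answer is no in every dimension at least two. On any
prescribed half-line of parameters bounded away from zero, the ratio
of a suitable convex polytope is strictly increasing. More generally,
its critical points on that half-line can be any prescribed finite set,
with any multiplicities. There are also smooth strictly convex
counterexamples, and convex domains whose ratio oscillates infinitely
often. In dimensions at least three we disprove Smits's conjecture
that the Robin gap of a convex domain increases with the parameter.
\end{abstract}

\section{Introduction and main results}

For a bounded Lipschitz domain $\Omega\subset\R^n$ and $\alpha>0$, let
$0<\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\cdots$ be the
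eigenvalues of
\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\partial_\nu u+\alpha u=0&\text{on }\partial\Omega,
\end{cases}
\]
with $\nu$ the outer normal. They are the min--max values of the form
\[
\fa_{\Omega,\alpha}[u]=\int_\Omega\abs{\nabla u}^2
+\alpha\int_{\partial\Omega}u^2,\qquad u\in H^1(\Omega).
\]
The value $\alpha=\infty$ stands for the Dirichlet condition. We are
concerned with the ratio and the gap,
\[
\calR_\Omega(\alpha)=\frac{\lambda_2(\Omega;\alpha)}{\lambda_1(\Omega;\alpha)},
\qquad
G_\Omega(\alpha)=\lambda_2(\Omega;\alpha)-\lambda_1(\Omega;\alpha).
\]
Since $\lambda_k(t\Omega;\alpha)=t^{-2}\lambda_k(\Omega;t\alpha)$, we
have $\calR_{t\Omega}(\alpha)=\calR_\Omega(t\alpha)$.

The Dirichlet ratio is largest for the ball, as conjectured by Payne,
P\'olya and Weinberger~\cite{PPW} and proved by Ashbaugh and
Benguria~\cite{AB}. On a fixed domain the Robin ratio runs from
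$+\infty$ at $\alpha=0$ to this finite Dirichlet ratio at
$\alpha=\infty$. Laugesen~\cite[Conjecture~B]{Laugesen} conjectured
that it always decreases. Earlier, Smits~\cite[Section~4]{Smits}
conjectured that the gap of a convex domain increases; this is
Conjecture~A of~\cite{Laugesen}, where it is proved for boxes.

Dai and Sun proved both statements for balls~\cite{DSball} and the
decrease of the ratio for boxes~\cite[Theorem~1.2]{DS}. They also
disproved Laugesen's conjecture~\cite[Theorem~1.1]{DS}: for each
compact interval of positive parameters they found a domain, made of
two cubes and a thin passage, whose ratio increases on that interval.
These domains are far from convex, and their paper closes by asking
whether the ratio is strictly decreasing on every convex domain.

Our main result answers this question in the negative. It shows that,
away from $\alpha=0$, a convex domain can have any finite pattern of
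increase and decrease.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $N\ge0$, $0<\alpha_-\le a_1\le\dots\le a_N$ and
$\varsigma\in\{-1,1\}$. There is a convex polytope $\Omega\subset\R^n$
such that $\calR_\Omega$ is analytic on $[\alpha_-,\infty)$ and
\begin{equation}\label{eq:main}
\calR_\Omega'(\alpha)=\varsigma\,b(\alpha)\prod_{k=1}^N(\alpha-a_k)
\qquad(\alpha\ge\alpha_-),
\end{equation}
where $b$ is continuous and positive. In particular, there is a convex
polytope with $\calR_\Omega'>0$ on all of $[\alpha_-,\infty)$.
\end{theorem}

The case $N=0$, $\varsigma=1$ already strengthens
\cite[Theorem~1.1]{DS} in two ways: the domain is convex and the
interval is unbounded. It cannot hold with $\alpha_-=0$, since
$\calR_\Omega(0^+)=+\infty$. We make no claim about the ratio on
$(0,\alpha_-)$. After rescaling, the polytopes can be taken arbitrarily
close to a cube, so the theorem on boxes is unstable even within the
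convex class. An explicit trapezoid with eventually increasing ratio
is given in Proposition~\ref{prop:trapezoid}.

Smoothness does not restore monotonicity, and the number of
oscillations need not be finite.

\begin{theorem}\label{thm:more}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For any disjoint compact sets $I_+,I_-\subset(0,\infty)$
there is a bounded smooth convex domain $\Omega\subset\R^n$, with
positive principal curvatures, such that $\calR_\Omega'>0$ on $I_+$ and
$\calR_\Omega'<0$ on $I_-$.
\item[(ii)] There is a bounded convex domain in $\R^n$ whose ratio is
monotone on no half-line $[\alpha_-,\infty)$.
\end{enumerate}
\end{theorem}

In these examples the product of $\alpha$ and the inradius is large.
From dimension three on, a second construction removes this feature
and also disproves Smits's conjecture.

\begin{theorem}\label{thm:gap}
Let $n\ge3$, $0<\alpha_-<\alpha_+$ and $r,M>0$. There are convex
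polytopes $\Omega,\Omega'\subset\R^n$ of inradius less than $r$ such that
\[
G_\Omega(\alpha_-)>M\,G_\Omega(\alpha_+),\qquad
\calR_{\Omega'}(\alpha_+)-1>M\bigl(\calR_{\Omega'}(\alpha_-)-1\bigr).
\]
\end{theorem}

We outline the proof of Theorem~\ref{thm:main}. For large $\alpha$, the
Robin condition acts like a Dirichlet condition on a boundary moved
outward by $1/\alpha$. If a polygon is circumscribed about a circle,
this displacement is a dilation and leaves the ratio unchanged. The
leading effect then comes from the flattest vertices. Let $u_1,u_2$ be
the normalized Dirichlet eigenfunctions. We show that a vertex $v$ of
angle $\theta>2\pi/3$ contributes to $\alpha\calR'(\alpha)$ a positive
multiple of
\[
\Bigl(\frac{u_2^2}{u_1^2}(v)-\calR(\infty)\Bigr)\,\alpha^{-2\pi/\theta}.
\]
The position of the vertex controls the sign, and its angle controls
the exponent. With many vertices of almost equal angles, the derivative
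is close to a sum of exponentials in $\log\alpha$. A degree argument
then places its zeros exactly.

The displaced boundary is the classical extrapolation length
approximation. For the first-order expansion in the Dirichlet limit,
see Filinovskiy~\cite{Fil} for smooth domains and
Ognibene~\cite{Ognibene} for Lipschitz domains. That term cancels in
the ratio for our polygons. To go beyond it we use corner profiles on
an infinite sector, an idea taken from Costabel and Dauge~\cite{CD} and
Caloz, Costabel, Dauge and Vial~\cite{CCDV}. We prove the eigenvalue
expansion we need, including the sign of its coefficient.
Theorem~\ref{thm:gap} uses the familiar reduction of a thin domain to a
Schr\"odinger operator; compare~\cite{FS}.

Section~\ref{sec:corner} proves the corner expansion.
Section~\ref{sec:convex} constructs the polygons and proves
Theorems~\ref{thm:main} and~\ref{thm:more}. Section~\ref{sec:thin}
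treats thin domains and closes with open questions.

\section{Corner expansions near the Dirichlet limit}\label{sec:corner}

\subsection{Dependence on the domain and the parameter}

We first collect some standard facts. We write $u_1>0$ and $u_2$ for
real $L^2$-normalized Dirichlet eigenfunctions, and $f=u_2/u_1$.

\begin{lemma}\label{lem:cont}
Let bounded convex domains $\Omega_m$ converge to a convex domain
$\Omega$ in the Hausdorff distance. Then
$\lambda_k(\Omega_m;\alpha)\to\lambda_k(\Omega;\alpha)$ for all $k$ and
$0<\alpha\le\infty$. Normalized eigenfunctions of a simple eigenvalue
converge in $L^2$, up to sign. If second Dirichlet eigenfunctions
$u_{2,m}$ converge to $u_2$ in $L^2$, then the quotients $f_m$ and $f$
are continuous up to the boundary, and $f_m(x_m)\to f(x)$ whenever
$\overline{\Omega_m}\ni x_m\to x$.
\end{lemma}

\begin{proof}
Map $\Omega$ radially onto $\Omega_m$ from an interior point. These
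maps are uniformly bi-Lipschitz. By convexity, their differentials tend
to the identity almost everywhere in $\Omega$ and on $\partial\Omega$.
The pulled-back forms thus have uniformly elliptic coefficients that
converge boundedly almost everywhere. The first two claims follow from
the min--max principle and the compactness of the embedding and the
trace.

For the last claim we use the boundary Harnack principle~\cite{JK}. It
states that if $h_1>0$ and $h_2$ are harmonic in a Lipschitz domain and
vanish on an open part of its boundary, then $h_2/h_1$ is locally
H\"older continuous up to that part. The bound depends only on the
geometry through its Lipschitz character, on $\sup\abs{h_2}$, and on a
lower bound for $h_1$ at an interior point. (If $h_2$ changes sign,
split its boundary values into positive and negative parts.) Apply this
to $h_k=e^{z\sqrt{\lambda_k}}u_{k,m}(x)$ in $\Omega_m\times(-1,1)$. The
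$f_m$ are then equicontinuous, and they converge to $f$ locally
uniformly in $\Omega$.
\end{proof}

\begin{lemma}\label{lem:analytic}
Suppose that, at the parameter $\alpha$, we have $\lambda_2\le\Lambda$
and $\lambda_1,\ \lambda_2-\lambda_1,\ \lambda_3-\lambda_2\ge1/\Lambda$.
Then $\lambda_1,\lambda_2$ are analytic near $\alpha$, and
$\abs{(\alpha\partial_\alpha)^m\lambda_k}\le C(m,\Lambda)$ for $k=1,2$
and all $m$.
\end{lemma}

\begin{proof}
Let $H_\zeta$ be the operator with parameter $\alpha(1+\zeta)$. The
boundary term is bounded by the whole form, so
$H_\zeta^{-1}=H_0^{-1/2}(1+\zeta B)^{-1}H_0^{-1/2}$ with $0\le B\le1$.
Hence $\norm{H_\zeta^{-1}-H_0^{-1}}\le2\Lambda\abs\zeta$ for complex
$\abs\zeta\le1/2$. By analytic perturbation
theory~\cite[Chapter~VII]{Kato}, $\lambda_1$ and $\lambda_2$ are
holomorphic and bounded in a disk whose radius depends only on
$\Lambda$. Cauchy's estimates finish the proof.
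\end{proof}

The interpolation inequality
$\norm\calE_{C^m}\le C\norm\calE_{C^0}^{1-m/l}\norm\calE_{C^l}^{m/l}$ on
a fixed interval gives two consequences.
\begin{enumerate}
\item[(A)] In Lemma~\ref{lem:cont}, $\calR_{\Omega_m}\to\calR_\Omega$
with all derivatives on each compact set of parameters where
$\lambda_2(\Omega;\cdot)$ is simple. Here the eigenvalues converge
locally uniformly because they are monotone in $\alpha$.
\item[(B)] If all derivatives of $\calE$ are bounded on a half-line and
$\calE(s)=O(e^{-as})$, then each derivative is $O(e^{-a's})$ for every
$a'<a$. The constants depend only on the given bounds.
\end{enumerate}

\subsection{The model sector}

Let $2\pi/3<\theta<\pi$ and $\gamma=\pi/\theta\in(1,3/2)$. In the sector
$\{0<\phi<\theta\}$ consider the harmonic function
$h=r^\gamma\sin\gamma\phi$. Let $\Sigma$ be the sector obtained by moving
both sides inward by distance one, and set $g=h+\partial_\nu h$ on
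$\partial\Sigma$. The variable $r$ is still measured from the original
vertex. We shall use the identity
\begin{equation}\label{eq:taylor}
\psi(\eps)-\eps\psi'(\eps)=-\int_0^\eps y\,\psi''(y)\dd y
\qquad\text{if }\psi(0)=0.
\end{equation}

\begin{lemma}\label{lem:sector}
We have $-Cr^{\gamma-3}\le g<0$. There is a unique $z$ of finite energy
$\fa_{\Sigma,1}[z]$ such that
$\fa_{\Sigma,1}(z,\varphi)=\int_{\partial\Sigma}g\varphi$ for all
$\varphi$ of finite energy. For all small $\eta>0$,
\begin{equation}\label{eq:decay}
\int_\Sigma r^{2\eta}\bigl(\abs{\nabla z}^2+r^{-2}z^2\bigr)\le C.
\end{equation}
These bounds are locally uniform in $\theta$. The number
$c(\theta)=\int_{\partial\Sigma}g\,(z-h)$ is positive and continuous in
$\theta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the side
$\{y=1,\ x>\cot(\theta/2)\}$. There \eqref{eq:taylor} gives
$g=-\int_0^1y\,h_{yy}\dd y$, and
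\[
h_{yy}=\gamma(\gamma-1)\,r^{\gamma-2}\sin\bigl((2-\gamma)\phi\bigr)>0 .
\]
This proves the bounds on $g$. Also $0<h\le Cr^{\gamma-1}$ on
$\partial\Sigma$, so $gh$ is integrable because $\gamma<3/2$.

Each circle about the original vertex that meets $\Sigma$ does so in
one arc. The integral of $\varphi^2$ over this arc is at most $Cr$ times
its value at an endpoint plus $Cr^2$ times the integral of
$\abs{\nabla\varphi}^2$. Dividing by $r^2$ and integrating over
$r\ge1$ gives the Hardy inequality
\[
\int_\Sigma r^{-2}\varphi^2\le C\,\fa_{\Sigma,1}[\varphi].
\]
The Riesz theorem now provides $z$. Put $\omega=\min(r,T)^\eta$ and test
with $\omega^2z$. Since $\abs{\nabla\omega}\le\eta\omega/r$,
\[
\fa_{\Sigma,1}[\omega z]
=\int_{\partial\Sigma}g\omega^2z+\int_\Sigma\abs{\nabla\omega}^2z^2
\le\norm{r^\eta g}_{L^2(\partial\Sigma)}\,\fa_{\Sigma,1}[\omega z]^{1/2}
+C\eta^2\fa_{\Sigma,1}[\omega z].
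\]
For small $\eta$ we absorb the last term. Letting $T\to\infty$ and using
the Hardy inequality again gives \eqref{eq:decay}.

Next, $c(\theta)=\fa_{\Sigma,1}[z]+\int_{\partial\Sigma}\abs gh>0$. To see
continuity, identify sectors of nearby angles by affine maps close to
the identity. The forms then change by a factor $1+o(1)$, and $g$ varies
continuously in $L^2$. So
$\fa_{\Sigma,1}[z]=\sup_\varphi\bigl(2\int g\varphi-\fa_{\Sigma,1}[\varphi]\bigr)$
is continuous. The term $\int\abs gh$ is continuous by dominated
convergence.
\end{proof}

\subsection{Convex polygons}

Let $v$ be a vertex of a convex polygon $K$, with angle $\theta$ and
exponent $\gamma=\pi/\theta$. Near $v$, the function $u_k$ is a series in
$J_{m\gamma}(\sqrt{\lambda_k}\,r)\sin m\gamma\phi$, $m\ge1$. Hence
\begin{equation}\label{eq:vertex}
u_k=A_k(v)\,r^\gamma\sin\gamma\phi+O\bigl(r^{\min(2\gamma,\gamma+2)}\bigr).
\end{equation}
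By odd reflection and interior estimates, \eqref{eq:vertex} may be
differentiated. For every radius $r$ up to which $K$ coincides with the
sector at $v$,
\begin{equation}\label{eq:A}
A_k(v)\,\Gamma(\gamma+1)\Bigl(\frac2{\sqrt{\lambda_k}}\Bigr)^{\gamma}
J_\gamma(\sqrt{\lambda_k}\,r)
=\frac2\theta\int_0^\theta u_k(r,\phi)\sin\gamma\phi\dd\phi .
\end{equation}
The left side is $A_k(v)r^\gamma(1+O(r^2))$. Thus $A_1(v)>0$ and
$A_2(v)=f(v)A_1(v)$. If $\lambda_k(K;\infty)$ is simple, then $A_k(v)^2$
depends continuously on the vertices of $K$.

Let $K^\eps$ be the polygon obtained by moving every side of $K$ inward
by $\eps$. A polygon \emph{near} $K_0$ will mean one with the same
number of vertices, each close to the corresponding vertex of $K_0$.

\begin{proposition}\label{prop:corner}
Let $K_0$ be a convex polygon with $\lambda_2(K_0;\infty)$ simple and
largest angle $\theta_0>2\pi/3$. Let $\gamma_0=\pi/\theta_0$, and let $V$
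index the vertices at which this angle is attained. There is $\kappa>0$
such that, for $k=1,2$ and uniformly for $K$ near $K_0$,
\[
\lambda_k(K^\eps;1/\eps)=\lambda_k(K;\infty)
-\sum_{j\in V}c(\theta_j)A_k(v_j)^2\eps^{2\gamma_j}
+O(\eps^{2\gamma_0+\kappa})\qquad(\eps\downarrow0).
\]
Here $v_j$, $\theta_j$ and $\gamma_j=\pi/\theta_j$ refer to $K$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$ for which \eqref{eq:decay} holds, and put
$\beta=\gamma_0-\eta/4$. We take $\eta$ and the neighborhood of $K_0$ so
small that $1<\beta\le\gamma_j\le\beta+\eta<3/2$ for $j\in V$, while all
other vertices have exponent at least $\beta+\eta$. We prove the
expansion with error $O(\eps^{2\beta+\eta})$, so $\kappa=\eta/2$.

Write $u=u_k$, $\lambda=\lambda_k(K;\infty)$, $A_j=A_k(v_j)$,
$\fa=\fa_{K^\eps,1/\eps}$ and
$\fq=\fa-\lambda\langle\cdot,\cdot\rangle_{L^2(K^\eps)}$. By
Lemma~\ref{lem:cont} and monotonicity in the parameter,
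\begin{equation}\label{eq:near}
\lambda_m(K^\eps;1/\eps)\longrightarrow\lambda_m(K_0;\infty)
\qquad\text{as }(K,\eps)\to(K_0,0).
\end{equation}
In particular $\norm\varphi_{L^2}^2\le C\fa[\varphi]$. Let $r$ be the
distance to the set of vertices of $K$. We write $\int_\partial$ for
integration over $\partial K^\eps$. Note that
$\int_\partial r^{-q}\le C\eps^{1-q}$ for $q>1$.

\emph{Step 1. The boundary defect.}
Put $g=u+\eps\partial_\nu u$ on $\partial K^\eps$. Green's formula gives
\begin{equation}\label{eq:green}
\fq(u,\varphi)=\eps^{-1}\int_\partial g\varphi,
\qquad\varphi\in H^1(K^\eps).
\end{equation}
For $j\in V$, let $h_j,\Sigma_j,g_j,z_j$ be the objects of
Lemma~\ref{lem:sector} in the coordinates at $v_j$. Set
\[
g_j^\eps=\eps^{\gamma_j}g_j(\cdot/\eps)=h_j+\eps\partial_\nu h_j,
\qquad z_j^\eps=\eps^{\gamma_j}z_j(\cdot/\eps).
\]
Choose smooth radial cutoffs $\chi_j$, equal to one near $v_j$, with
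disjoint supports of fixed size on which $K^\eps$ coincides with
$\eps\Sigma_j$. Define
\[
U=\sum_{j\in V}A_j\chi_jh_j,\qquad
g^0=\sum_{j\in V}A_j\chi_jg_j^\eps,\qquad
Z=\sum_{j\in V}A_j\chi_jz_j^\eps .
\]
By \eqref{eq:vertex}, $\abs{\nabla^mu}\le Cr^{\beta-m}$ and
$\abs{\nabla^m(u-U)}\le Cr^{\beta+\eta-m}$ for $m\le3$. Both $u$ and $U$
extend oddly across each side of $K$, so they vanish there together
with their second normal derivatives. Along the normal segment from a
point of $\partial K^\eps$ to the corresponding side of $K$, the
function $r$ changes by a bounded factor. Hence \eqref{eq:taylor} gives,
on $\partial K^\eps$,
\begin{equation}\label{eq:defect}
\begin{aligned}
\abs u&\le C\eps r^{\beta-1},&
\abs{u-U}&\le C\eps r^{\beta+\eta-1},\\
\abs{g^0}&\le C\eps^3r^{\beta-3},&\qquad
\abs{g-g^0}&\le C\eps^3r^{\beta+\eta-3}.
\end{aligned}
\end{equation}
For the last bound, note that $g^0$ and $U+\eps\partial_\nu U$ differ
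only where some $\nabla\chi_j\ne0$, and there both are $O(\eps^3)$. It
follows that
\begin{equation}\label{eq:L2defect}
\eps^{-1}\int_\partial\abs{g-g^0}^2\le C\eps^{2\beta+2\eta}.
\end{equation}

\emph{Step 2. A corrected trial function.}
By scaling and \eqref{eq:decay}, the $L^2$ norms of $z_j^\eps$ on the
support of $\chi_j$, and of $\nabla z_j^\eps$ on the support of
$\nabla\chi_j$, are $O(\eps^{\beta+\eta})$. Therefore
$\norm Z_{L^2}\le C\eps^{\beta+\eta}$ and $\fa[Z]\le C\eps^{2\beta}$.
Testing the equation of $z_j^\eps$ with $\chi_j\varphi$ gives
\[
\fq(Z,\varphi)=\eps^{-1}\int_\partial g^0\varphi
+\sum_{j\in V}A_j\int_{K^\eps}\nabla\chi_j\cdot
\bigl(z_j^\eps\nabla\varphi-\varphi\nabla z_j^\eps\bigr)
-\lambda\langle Z,\varphi\rangle .
\]
With \eqref{eq:green} and \eqref{eq:L2defect}, this shows that $w=u-Z$
satisfies
\begin{equation}\label{eq:residual}
\abs{\fq(w,\varphi)}\le C\eps^{\beta+\eta}\fa[\varphi]^{1/2},
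\qquad\norm w_{L^2(K^\eps)}^2=1+O(\eps).
\end{equation}
Consequently
\[
\fq[w]=\fq(u,w)-\fq(w,Z)
=\eps^{-1}\int_\partial g\,(u-Z)+O(\eps^{2\beta+\eta}).
\]
We may replace $g(u-Z)$ by $g^0(U-Z)$ within the same error. Indeed,
\eqref{eq:defect} bounds $\abs{gu-g^0U}$ by
$C\eps^4r^{2\beta+\eta-4}$, where $2\beta+\eta<3$. The term $(g-g^0)Z$
is handled by \eqref{eq:L2defect} and the bound on $\fa[Z]$.

Finally we replace $\chi_j$ by one and integrate over all of
$\eps\,\partial\Sigma_j$. Outside a fixed disk we have
$\abs{g_j^\eps}\le C\eps^3r^{\gamma_j-3}$ and
$h_j\le C\eps r^{\gamma_j-1}$, and
$\eps^{-1}\int_{\eps\partial\Sigma_j}\abs{z_j^\eps}^2\le C\eps^{2\beta}$.
So this costs $O(\eps^3)$. Rescaling the integrals yields
\begin{equation}\label{eq:qw}
\fq[w]=-\sum_{j\in V}c(\theta_j)A_j^2\eps^{2\gamma_j}
+O(\eps^{2\beta+\eta}).
\end{equation}

\emph{Step 3. The eigenvalue.}
We conclude by the usual Temple argument. Let $\mu_m$ be the eigenvalues
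of $\fa$, and let $w_m$ be the coefficients of $w$ in an orthonormal
eigenbasis. Then \eqref{eq:residual} says that
\[
\sum_m\frac{(\mu_m-\lambda)^2}{\mu_m}\,w_m^2\le C\eps^{2\beta+2\eta}.
\]
By \eqref{eq:near} and simplicity, $\abs{\mu_m-\lambda}\ge\mu_m/C$ for
$m\ne k$. Hence
$\sum_{m\ne k}(1+\abs{\mu_m-\lambda})w_m^2\le C\eps^{2\beta+2\eta}$. It
follows that $w_k^2=1+O(\eps)$ and
$\fq[w]=(\mu_k-\lambda)w_k^2+O(\eps^{2\beta+2\eta})$. Comparison with
\eqref{eq:qw} completes the proof.
\end{proof}

\section{Convex counterexamples}\label{sec:convex}

\subsection{Prisms over tangential polygons}

Fix $n\ge2$. We call a convex polygon $K$ \emph{tangential} if all its
sides touch the unit circle about the origin. Such a polygon is
determined up to rotation by its exterior angles. These may be any
numbers in $(0,\pi)$ with sum $2\pi$. Put
\[
\Pi_K=K\times(-1,1)^{n-2},
\]
so that $\Pi_K=K$ in the plane. We call a tangential polygon
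\emph{admissible} if $\lambda_2(K;\infty)$ is simple and
$G_K(\infty)<3\pi^2/4$. The last number is the Dirichlet gap of $(-1,1)$.

Let $p(\alpha)$ be the first Robin eigenvalue of $(-1,1)$. If $K_0$ is
admissible, $K$ is near $K_0$ and $\alpha$ is large, then separation of
variables gives
\begin{equation}\label{eq:prism}
\lambda_k(\Pi_K;\alpha)=\lambda_k(K;\alpha)+(n-2)p(\alpha),\qquad k=1,2.
\end{equation}
Moreover, Lemma~\ref{lem:analytic} applies to $\Pi_K$ with a uniform
$\Lambda$. We define the \emph{weight} of a vertex $v$ of an admissible
polygon by
\[
W(v)=A_1(v)^2\bigl(f(v)^2-\calR_{\Pi_K}(\infty)\bigr).
\]

\begin{lemma}\label{lem:derivative}
Let $K_0$ be admissible, with largest angle $\theta_0>2\pi/3$, and let
$\gamma_0$ and $V$ be as in Proposition~\ref{prop:corner}. There are
$\kappa,s_0>0$ such that, for tangential $K$ near $K_0$ and $s\ge s_0$,
\begin{equation}\label{eq:Phi}
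\Phi_K(s):=\frac{\mathrm d}{\mathrm ds}\calR_{\Pi_K}(e^s-1)
=\sum_{j\in V}\frac{2\gamma_jc(\theta_j)W(v_j)}{\lambda_1(\Pi_K;\infty)}
\,e^{-2\gamma_js}+\calE_K(s).
\end{equation}
Here $\abs{\calE_K^{(m)}(s)}\le C_me^{-(2\gamma_0+\kappa)s}$ for every
$m\ge0$, with $C_m$ independent of $K$.
\end{lemma}

\begin{proof}
Put $\eps=e^{-s}$ and $\alpha=1/\eps-1$. Since $K^\eps=(1-\eps)K$,
\[
\lambda_k(K^\eps;1/\eps)=(1-\eps)^{-2}\lambda_k(K;\alpha).
\]
The number $x=\sqrt{p(\alpha)}$ solves $x+\arctan(x/\alpha)=\pi/2$, so
$(1-\eps)^{-2}p(\alpha)=\pi^2/4+O(\eps^3)$. The factor $(1-\eps)^{-2}$
cancels in the ratio. By \eqref{eq:prism} and
Proposition~\ref{prop:corner}, for some $\kappa>0$,
\[
\calR_{\Pi_K}(e^s-1)=\calR_{\Pi_K}(\infty)
-\sum_{j\in V}\frac{c(\theta_j)W(v_j)}{\lambda_1(\Pi_K;\infty)}
\,e^{-2\gamma_js}+O\bigl(e^{-(2\gamma_0+2\kappa)s}\bigr).
\]
All $s$-derivatives of the remainder are uniformly bounded, by
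Lemma~\ref{lem:analytic}. Now apply (B).
\end{proof}

\subsection{Vertices with weights of both signs}

We recall Hadamard's formula for polygons. If the vertices of a convex
polygon move analytically, a piecewise affine change of variables gives
an analytic family of forms on a fixed polygon. The Dirichlet
eigenfunctions belong to $H^2$, so the usual integration by parts is
valid. The derivatives of the eigenvalues issuing from $\lambda$ are the
eigenvalues of the form $\int_{\partial K}X(\partial_\nu u)^2$ on the
eigenspace of $\lambda$, where $X$ is the inward normal velocity. If
these derivatives are distinct, the eigenfunctions converge to the
corresponding eigenvectors. See \cite[Section~2.5]{Henrot}
and~\cite[Chapter~VII]{Kato}.

Put $\xi_+=(0,1)$ and $\xi_-=(-1,0)$.

\begin{lemma}\label{lem:pentagon}
Let $P$ be the tangential pentagon whose outer normals have polar angles
$-t$, $5t$, $\pi/2$, $\pi$, $3\pi/2$. For all small $t>0$, the polygon
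$P$ is admissible and
\[
f(\xi_-)^2<1<\calR_{\Pi_P}(\infty)<3<f(\xi_+)^2 .
\]
\end{lemma}

\begin{proof}
At $t=0$ the polygon is the square $(-1,1)^2$. The inward velocity is
$3\abs y+2y$ on the side $x=1$ and zero on the other sides. The first
eigenfunction of the square is $\cos\frac{\pi x}2\cos\frac{\pi y}2$. The
second eigenspace has the orthonormal basis
\[
e_1=\sin\pi x\,\cos\tfrac{\pi y}2,\qquad e_2=\cos\tfrac{\pi x}2\,\sin\pi y .
\]
On $x=1$, the normal derivatives of these three functions are
$-\frac\pi2$ times $\cos\frac{\pi y}2$, $2\cos\frac{\pi y}2$ and
$\sin\pi y$. We have
\[
\int_0^1y\cos^2\tfrac{\pi y}2\dd y=\frac14-\frac1{\pi^2},\quad
\int_0^1y\sin^2\pi y\dd y=\frac14,\quad
\int_0^1y\cos\tfrac{\pi y}2\sin\pi y\dd y=\frac{16}{9\pi^2}.
\]
Thus the derivative of $\lambda_1$ is $\frac32(\pi^2/4-1)$, and the
derivatives of $\lambda_2-\lambda_1$ and $\lambda_3-\lambda_1$ are the
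eigenvalues of
\[
\frac32\begin{pmatrix}a&d\\d&1\end{pmatrix},\qquad
a=\frac{3\pi^2}4-3=4.40\ldots,\qquad d=\frac{64}{27}=2.37\ldots.
\]
Since $d^2>a$, these eigenvalues have opposite signs. The gap of the
square is $3\pi^2/4$, so $P$ is admissible for small $t$.

The eigenvector of the lower eigenvalue is $-e_1\sin\psi+e_2\cos\psi$,
where $0<2\psi<\pi/2$ and $\tan2\psi=2d/(a-1)<\sqrt3$. Hence
$\psi<\pi/6$. By Lemma~\ref{lem:cont}, as $t\downarrow0$ the quotient
$f$ tends, up to sign, to
\[
2\cos\psi\,\sin\tfrac{\pi y}2-2\sin\psi\,\sin\tfrac{\pi x}2 .
\]
So $f(\xi_+)^2\to4\cos^2\psi>3$ and $f(\xi_-)^2\to4\sin^2\psi<1$.
Finally, $\calR_{\Pi_P}(\infty)\to1+3/n\in(1,5/2]$.
\end{proof}

We fix such a pentagon $P$ and add flat vertices near $\xi_+$ and $\xi_-$.

\begin{lemma}\label{lem:weights}
Let $B_0,\dots,B_N$ be nonzero real numbers and let $\eta>0$. There are
an admissible polygon $K_0$ with largest angle $\theta_0>2\pi/3$, a
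partition $V=V_0\cup\dots\cup V_N$ of the vertices with that angle, and
$m>0$ such that
\[
\Bigl|\frac1m\sum_{j\in V_i}W(v_j)-B_i\Bigr|<\eta,\qquad0\le i\le N.
\]
Moreover, $K_0$ has vertices outside $V$, and it can be taken
arbitrarily close to $P$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
Given an integer $M$ and a small $\delta>0$, cut $P$ by the tangent lines
with normal angles $\pi/2+i\delta$ and $\pi+i\delta$, $1\le i\le M$. The
resulting polygon $K$ has $2M$ vertices of exterior angle $\delta$. As
$\delta\downarrow0$, half of them tend to $\xi_+$ and half to $\xi_-$,
the other exterior angles stay away from zero, and $K\to P$. So $K$ is
admissible for small $\delta$.

We claim that $C^{-1}\le A_1(v)\le C$ at these $2M$ vertices once
$\delta$ is small, where $C$ is independent of $M$. The function $u_1$ is
superharmonic, and is uniformly positive on $\{\abs x\le1/2\}$.
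Comparison with $\log(1/\abs x)$ gives $u_1\ge(1-\abs x)/C$ in the unit
disk. Since $-\Delta u_1\le C$ and $K$ is convex, comparison in a strip
gives $u_1\le C\operatorname{dist}(\cdot,\partial K)$.

At $v$, the polygon coincides with its sector up to radius
$\tan(\delta/2)$, and $\abs v=1/\cos(\delta/2)\le1+\delta^2$. On the arc
of radius $r=\delta/4$ about $v$ we therefore have $u_1\le Cr$, and
$u_1\ge r/C$ on its middle third. By \eqref{eq:A}, $A_1(v)$ is
comparable to $r^{1-\gamma}=(\delta/4)^{-\delta/(\pi-\delta)}$, which
tends to one. This proves the claim.

By Lemmas~\ref{lem:cont} and~\ref{lem:pentagon}, for small $\delta$ we
thus have $M$ vertices with weights in $[1/C_0,C_0]$ and $M$ with
weights in $[-C_0,-1/C_0]$. The constant $C_0$ does not depend on $M$.
Fix $m>C_0/\eta$, and then $M\ge C_0\sum_i(m\abs{B_i}+C_0)$. For each
$i$ in turn, put unused vertices with the sign of $B_i$ into $V_i$ until
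their total weight first exceeds $m\abs{B_i}$ in absolute value. The
choice of $M$ leaves enough vertices, and the required inequalities
hold.

Finally, increase slightly the exterior angles of those of the $2M$
vertices that were not used, and compensate at the vertex $(1,-1)$ of
the original square. The inequalities persist by continuity, and the
largest angle is now attained exactly on $V_0\cup\dots\cup V_N$.
\end{proof}

\subsection{Prescribed critical points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\norm\cdot$ denote the largest supremum, over $[1/2,\infty)$, of the
derivatives of orders $0,\dots,N$.

\emph{Step 1. A model exponential sum.}
Consider
\[
F(\sigma)=\varsigma\,(1-e^{1-\sigma})^N=\sum_{i=0}^NB_ie^{-i\sigma},
\qquad B_i=\varsigma\binom Ni(-e)^i .
\]
We have $F^{(N)}(1)\ne0$. Outside any neighborhood of $1$, the function
$F$ is bounded away from zero, and it tends to $\varsigma$ at infinity.
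By Rolle's theorem there is $\eta_1>0$ with the following property:
\begin{equation}\label{eq:count}
\parbox{0.8\textwidth}{if $\norm{H-F}<2\eta_1$, then $H$ has at most $N$
zeros in $[1/2,\infty)$, counted with multiplicity, and has the sign
$\varsigma$ near infinity.}
\end{equation}
For $\tau\in\R^N$ put $\tau_0=0$ and
\[
F_\tau(\sigma)=\sum_{i=0}^NB_ie^{-\tau_i\sigma},\qquad
\Psi(\tau)=\Bigl(\frac{F_\tau^{(k-1)}(1)}{(k-1)!}\Bigr)_{k=1}^N .
\]
Then $\Psi$ vanishes at $\tau^*=(1,\dots,N)$. Its differential there is
invertible. Indeed, $\partial_{\tau_i}F_\tau=-B_i\sigma e^{-i\sigma}$ at
$\tau^*$, and no nontrivial combination of
$e^{-\sigma},\dots,e^{-N\sigma}$ vanishes to order $N$ at a point.

Choose a closed ball $U\subset(0,\infty)^N$ about $\tau^*$ on which
$\Psi$ is a diffeomorphism and $\norm{F_\tau-F}<\eta_1$. By Brouwer
degree there is $\eta_2>0$ such that every continuous map $U\to\R^N$
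within $2\eta_2$ of $\Psi$, in each component, has a zero. If $N=0$,
there is no parameter $\tau$ and only \eqref{eq:count} is needed.

\emph{Step 2. Realization by polygons.}
Apply Lemma~\ref{lem:weights} to $B_0,\dots,B_N$ and a small $\eta$. For
large $L$ and $\tau\in U$, let $K=K(L,\tau)$ be the tangential polygon
near $K_0$ with
\[
2\gamma_j=2\gamma_0+\tau_i/L\qquad(j\in V_i).
\]
Its other angles are those of $K_0$, except for one that adjusts the
total. Then $K\to K_0$ as $L\to\infty$, uniformly in $\tau$. Define
\[
H_{L,\tau}(\sigma)=\frac{\lambda_1(\Pi_{K_0};\infty)}{2\gamma_0c(\theta_0)\,m}
\;e^{2\gamma_0L\sigma}\,\Phi_K(L\sigma),\qquad\sigma\ge\tfrac12 .
\]
The remainder in \eqref{eq:Phi} contributes $O(L^Ne^{-\kappa L/2})$ to
$\norm{H_{L,\tau}}$. The coefficients in \eqref{eq:Phi} are continuous at
$K_0$. Therefore, uniformly in $\tau\in U$,
\[
\Bigl\|H_{L,\tau}-\sum_{i=0}^N\Bigl(\frac1m\sum_{j\in V_i}W(v_j)\Bigr)
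e^{-\tau_i\sigma}\Bigr\|\longrightarrow0\qquad(L\to\infty),
\]
where the weights are those of $K_0$. We choose $\eta$, depending only on
$N$, $U$, $\eta_1$ and $\eta_2$, so that for all large $L$
\begin{equation}\label{eq:close}
\norm{H_{L,\tau}-F_\tau}<\min(\eta_1,\eta_2)\qquad(\tau\in U).
\end{equation}

\emph{Step 3. Placing the zeros.}
Put $\sigma_L(\alpha)=L^{-1}\log(1+e^L\alpha)$ and
$\sigma_k=\sigma_L(a_k)$. As $L\to\infty$, both $\sigma_L(\alpha_-)$ and
all the $\sigma_k$ tend to one. Consider the vector of divided
differences
\[
\Psi_L(\tau)=\bigl(H_{L,\tau}[\sigma_1,\dots,\sigma_k]\bigr)_{k=1}^N,
\]
with the usual meaning for repeated nodes. It is continuous in $\tau$ by
(A). Its $k$th component is an average of $H_{L,\tau}^{(k-1)}/(k-1)!$
over $[\sigma_1,\sigma_k]$. So by \eqref{eq:close} it is within
$2\eta_2$ of the $k$th component of $\Psi$ when $L$ is large.

Fix such an $L$, and a zero $\tau\in U$ of $\Psi_L$. Then $H_{L,\tau}$
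vanishes at $\sigma_1,\dots,\sigma_N$, counted with multiplicity. By
\eqref{eq:count} it has no further zeros in $[1/2,\infty)$, and its sign
near infinity is $\varsigma$.

Set $\Omega=e^L\Pi_{K(L,\tau)}$. Then
$\calR_\Omega(\alpha)=\calR_{\Pi_K}(e^{L\sigma_L(\alpha)}-1)$. For
$\alpha\ge\alpha_-$ this function is analytic, and its derivative is a
positive analytic function times $H_{L,\tau}(\sigma_L(\alpha))$. Since
$\sigma_L'>0$, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
(i) Finitely many points separate the disjoint compact sets $I_+$ and
$I_-$. Theorem~\ref{thm:main} therefore gives a convex polytope with the
required signs. By its construction, $\lambda_2$ is simple on
$I_+\cup I_-$. Approximate the polytope in the Hausdorff distance by
smooth convex domains with positive curvatures, and use (A).

(ii) We construct decreasing tangential polygons
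$P=K_0\supset K_1\supset\cdots$. By Lemmas~\ref{lem:cont}
and~\ref{lem:pentagon}, there is a Hausdorff neighborhood of $P$ in
which tangential polygons are admissible and vertices near $\xi_\pm$ have
weights of sign $\pm$. All the $K_m$ will lie in this neighborhood.

Let $\pm$ be the sign of $(-1)^m$. To obtain $K_m$, cut $K_{m-1}$ by one
tangent line whose normal is very close to the normal at $\xi_\pm$. This
creates a unique flattest vertex, which lies near $\xi_\pm$. By
Lemma~\ref{lem:derivative} there are $m<\alpha_m<\beta_m$ such that
$K=K_m$ satisfies
\[
(-1)^m\bigl(\calR_{\Pi_K}(\beta_m)-\calR_{\Pi_K}(\alpha_m)\bigr)>0 .
\]
By Lemma~\ref{lem:cont}, this inequality holds for all convex $K$ in a
closed Hausdorff ball about $K_m$. We make all later cuts so small that
the polygons stay in the interior of that ball. The limit $K$ is convex
and contains the unit disk. It satisfies all the inequalities, so
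$\Pi_K$ is the required domain.
\end{proof}

For eventual increase alone, four sides are enough. In the next example
the polygon is not tangential, and the first-order term decides the sign.

\begin{proposition}\label{prop:trapezoid}
Let $T_\ell=\{(x,y):x>0,\ y>0,\ \ell<x+y<\pi\}$. For every sufficiently
small $\ell>0$, we have $\calR_{T_\ell}'(\alpha)>0$ for all large $\alpha$.
\end{proposition}

\begin{proof}
The triangle $T_0$ has Dirichlet eigenvalues $5,10,13,\dots$. Its first
two eigenfunctions are equal multiples of
$\sin2x\sin y+\sin x\sin2y$ and $\sin3x\sin y-\sin x\sin3y$. So
$f=2(\cos x-\cos y)$, which vanishes at the origin. By
Lemma~\ref{lem:cont}, for small $\ell$ the second eigenvalue of $T_\ell$
is simple and $f^2<1$ on the short side $S$. Hadamard's formula shows
that $\varrho(\ell)=\calR_{T_\ell}(\infty)$ satisfies
\[
\varrho'(\ell)=\frac1{\sqrt2\,\lambda_1}
\int_S\bigl(f^2-\varrho(\ell)\bigr)(\partial_\nu u_1)^2<0 .
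\]
Moving all sides of $T_\ell$ outward by $\eps$ gives a polygon similar to
$T_{\ell(\eps)}$, where
\[
\ell(\eps)=\pi\,\frac{\ell+(2-\sqrt2)\eps}{\pi+(2+\sqrt2)\eps}.
\]
For small $\ell$ we have $\ell'(0)>0$. The largest angle is $3\pi/4$, so
Proposition~\ref{prop:corner} gives
\[
\calR_{T_\ell}(1/\eps)=\varrho(\ell(\eps))+O(\eps^2)
=\varrho(\ell)-c_1\eps+O(\eps^2),\qquad c_1>0 .
\]
By Lemma~\ref{lem:analytic} and (B),
$\alpha\calR_{T_\ell}'(\alpha)=c_1/\alpha+O(\alpha^{-3/2})$.
\end{proof}

\section{Thin domains and the spectral gap}\label{sec:thin}

Let $n\ge3$. Fix $t_j>0$ and $s_j\in\R$ for $1\le j\le n-1$, and put
$\omega=\prod_j(-t_j,t_j)$. For large $L$, consider the convex polytope
\[
D_L=\bigl\{(x,z):0<z<L,\ \abs{x_j}<t_j\rho_j(z)\text{ for all }j\bigr\},
\qquad\rho_j(z)=1+s_jz/L^3 .
\]
The cross-section may widen in one direction while it narrows in
another. We shall make these two effects cancel at one value of
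$\alpha$ but not at another. Let $\mathcal G(c)$ be the Dirichlet gap of
$-\mathrm d^2/\mathrm d\zeta^2+c\zeta$ on $(0,1)$, and put
$m(a)=2p(a)-ap'(a)$.

\begin{lemma}\label{lem:thin}
For fixed $\alpha>0$, as $L\to\infty$,
\[
\lambda_1(D_L;\alpha)\to\lambda_1(\omega;\alpha),\qquad
L^2G_{D_L}(\alpha)\to\mathcal G(c_\alpha),\qquad
\text{where }c_\alpha=-\sum_js_jt_j^{-2}m(\alpha t_j).
\]
\end{lemma}

\begin{proof}
The substitution $x_j=\rho_jy_j$, $u=(\prod_j\rho_j)^{-1/2}v$ maps
$L^2(D_L)$ unitarily onto $L^2(\omega\times(0,L))$. We have
$\rho_j'=O(L^{-3})$ and $\rho_j^{-k}=1-ks_jz/L^3+O(L^{-4})$. So the Robin
form equals, up to a factor $1+O(L^{-3})$,
\[
\int_0^L\Bigl(\mathfrak t[v]+\frac z{L^3}\,\mathfrak b[v]
+\norm{\partial_zv}^2\Bigr)\dd z
+\alpha\norm{v(\cdot,0)}^2+\alpha\norm{v(\cdot,L)}^2 .
\]
Here the norms are in $L^2(\omega)$, $\mathfrak t=\fa_{\omega,\alpha}$, and
\[
\mathfrak b[v]=-\sum_js_j\Bigl(2\int_\omega\abs{\partial_jv}^2
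+\alpha\int_{\abs{y_j}=t_j}v^2\Bigr).
\]
Let $\psi$ be the normalized first eigenfunction of $\mathfrak t$. Then
$\mathfrak b[\psi]$ is the derivative of
$\lambda_1(\omega;\alpha)=\sum_jt_j^{-2}p(\alpha t_j)$ when each $t_j$
varies at the rate $s_jt_j$. Thus $\mathfrak b[\psi]=c_\alpha$.

Write $v=\psi(y)h(z)+v^\perp$, with $v^\perp(\cdot,z)$ orthogonal to
$\psi$. All terms except $\mathfrak b$ respect this splitting. Since
$\abs{\mathfrak b}\le C\mathfrak t$,
\[
\frac z{L^3}\abs[\big]{\mathfrak b[v]-c_\alpha h^2}
\le\frac C{L^2}\Bigl(\abs h\,\mathfrak t[v^\perp]^{1/2}+\mathfrak t[v^\perp]\Bigr)
\le\frac C{L^3}h^2+\frac CL\,\mathfrak t[v^\perp].
\]
The form is therefore bounded above and below by block diagonal forms.
Their $v^\perp$ blocks have spectrum above
$(1-C/L)\lambda_2(\omega;\alpha)$. Putting $\zeta=z/L$ in the $h$ blocks,
we obtain from the min--max principle
\[
\lambda_k(D_L;\alpha)=\lambda_1(\omega;\alpha)+L^{-2}\mu_{k,L}+O(L^{-3}),
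\qquad k=1,2 .
\]
Here $\mu_{k,L}$ is the $k$th eigenvalue of
$-\mathrm d^2/\mathrm d\zeta^2+c_\alpha\zeta$ on $(0,1)$ with Robin
parameter $\alpha L$. It converges to the Dirichlet eigenvalue as
$L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The function $p$ is concave, $p'>0$, and $p(a)\to\pi^2/4$ as
$a\to\infty$. Hence $m'=p'-ap''>0$ and $m(a)\to\pi^2/2$. Take $t_1=r/2$.
As $t_2\to\infty$,
\[
\det\begin{pmatrix}m(\alpha_-t_1)&m(\alpha_-t_2)\\
m(\alpha_+t_1)&m(\alpha_+t_2)\end{pmatrix}
\longrightarrow\frac{\pi^2}2\bigl(m(\alpha_-t_1)-m(\alpha_+t_1)\bigr)\ne0 .
\]
Fix $t_2$ with nonzero determinant. For $j\ge3$ take $t_j=1$ and
$s_j=0$. By choosing $s_1$ and $s_2$, we can now give
$(c_{\alpha_-},c_{\alpha_+})$ any value in $\R^2$.

We have $\mathcal G(0)=3\pi^2$, and $\mathcal G(c)\to\infty$ as
$c\to\infty$. Indeed, after rescaling, $c^{-2/3}\mathcal G(c)$ converges
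to the positive Dirichlet gap of the Airy operator on a half-line. For
$\Omega$, take $(c_{\alpha_-},c_{\alpha_+})=(c,0)$. By
Lemma~\ref{lem:thin},
\[
\frac{G_{D_L}(\alpha_-)}{G_{D_L}(\alpha_+)}\longrightarrow
\frac{\mathcal G(c)}{3\pi^2}.
\]
For $\Omega'$, take $(c_{\alpha_-},c_{\alpha_+})=(0,c)$. Then
\[
\frac{\calR_{D_L}(\alpha_+)-1}{\calR_{D_L}(\alpha_-)-1}\longrightarrow
\frac{\lambda_1(\omega;\alpha_-)}{\lambda_1(\omega;\alpha_+)}\cdot
\frac{\mathcal G(c)}{3\pi^2}.
\]
Both limits exceed $M$ for large $c$. The inradius of $D_L$ is at most
$t_1+O(L^{-2})$, so it remains only to take $L$ large.
\end{proof}

The last construction needs two transverse directions, so it says
nothing about Smits's conjecture in the plane. It also leaves open the
weaker inequality between the Neumann and Dirichlet gaps. For the ratio,
Proposition~\ref{prop:trapezoid} leaves triangles as the only class of
convex polygons, by number of sides, in which monotonicity could still
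hold.

\begin{question}
Is $\calR_T$ decreasing on $(0,\infty)$ for every triangle $T$? Can the
polytope in Theorem~\ref{thm:main} be chosen with no critical points in
$(0,\alpha_-)$, when the sign in \eqref{eq:main} permits this?
\end{question}

\end{document}
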